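\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resolvent growth and sharp time decay]{Resolvent growth and sharp time decay of waves scattered by Lipschitz obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40, 35L05; Secondary 35J05, 35P25}
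\keywords{wave equation, decay, combined-field operator, Lipschitz domain, trapping}

\begin{abstract}
For every three-dimensional sound-soft Lipschitz obstacle, the $q$-growth condition of Anderson and Bruno is shown to be equivalent to local decay of waves at the rate $t^{-n}$ with a loss of $nq$ derivatives. In their domain-of-dependence estimate the loss drops from $(n+1)(q+1)$ to $nq+1/2$, or $nq+1/4$ for piecewise smooth boundaries, and the term $nq$ is necessary. The main step shows that the inverse of the combined-field operator and the scaled cut-off resolvent have comparable norms at every frequency $\omega\ge1$. It also gives the sharp bound for the interior impedance problem on all Lipschitz domains. For a cube with a cubic cavity the optimal exponent is found to be $q=3/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how fast waves decay outside a Lipschitz obstacle $\Omega\subset\R^3$ that satisfies the $q$-growth condition. That condition is the bound $\|A_\omega^{-1}\|=O(\omega^q)$ for the combined-field integral operator on $\Gamma=\partial\Omega$. Under it, Anderson and Bruno \cite[Thm.~4.1]{AB} proved that, once illumination has ceased, the Neumann trace $\psi$ of the total field obeys
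\begin{equation}\label{intro}
\|\psi\|_{H^p((t,\infty);L^2(\Gamma))}\le C(t-T_0)^{1/2-n}\|\psi\|_{H^{p+s}(I_{T_0};L^2(\Gamma))},\qquad t>T_0,
\end{equation}
with $s=(n+1)(q+1)$, for integers $q\ge0$ and $n\ge1$. The domain-of-dependence (DoD) interval $I_{T_0}$ ends at $T_0$ and is slightly longer than the diameter of $\Omega$.

We prove \eqref{intro} for all real $q>0$ and $n>1/2$ with
\[
s=nq+\sigma,
\]
where $\sigma=1/2$ for Lipschitz boundaries and $\sigma=1/4$ for piecewise smooth ones. For $q=0$ the decay is exponential. Conversely, \eqref{intro} implies the $(s/n)$-growth condition, so the term $nq$ cannot be reduced for any obstacle whose optimal exponent is $q$. When the wave is measured by its Cauchy data the offset $\sigma$ disappears, and we obtain an exact equivalence between $q$-growth and local energy decay. For an individual obstacle we do not determine where in $[nq,nq+\sigma]$ the best $s$ in \eqref{intro} lies; see Remark~\ref{offset}.

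These results rest on the two-sided bound
\begin{equation}\label{intro2}
\|A_\omega^{-1}\|\asymp M(\omega),\qquad\omega\ge1,
\end{equation}
where $M(\omega)$ is $\omega$ times the norm of the cut-off Dirichlet resolvent. It holds for every Lipschitz obstacle, however strong the trapping.

We also compute the optimal exponent for the principal example of \cite{AB}, a cube with a cubic cavity in one face: it is $q=3/2$. For this obstacle the index $s=4n+4$ of \cite{AB} becomes $s=\frac32n+\frac14$. Data with $s$ additional derivatives have local energy $O(t^{-4s/3})$, and this power is best possible.

\subsection{Overview}
Section~\ref{prelim} fixes notation and collects the known estimates that we use. Section~\ref{freq} proves \eqref{intro2}, and Section~\ref{time} derives the decay estimates and their converses. Section~\ref{cavity} treats the cavity, with the help of a Fourier-analytic lemma proved in Appendix~\ref{app}.

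\subsection{Additional background on resolvent bounds and decay}
Upper bounds for $A_\omega^{-1}$ are usually obtained by combining a resolvent estimate with an estimate for the interior impedance problem \cite{CM,Sp,BSW,CSGS}. The sharp impedance estimate is known for domains that are star-shaped with respect to a ball and, by Baskin, Spence and Wunsch \cite{BSW}, for smooth domains. In those cases the inequality $\lesssim$ in \eqref{intro2} is known. For general Lipschitz domains the available impedance estimates lose a power of $\omega$ \cite{Sp}. Chandler-Wilde and Sadeghi \cite{CS} recently bounded the inverse of a different, first-kind, operator by the resolvent for arbitrary compact obstacles. To draw conclusions \emph{from} $q$-growth one needs the inequality $\gtrsim$, which to our knowledge is new even for smooth obstacles.

Our tool is the dilation multiplier of Rellich and Morawetz \cite{Mo}, composed with a mollifier whose kernel is supported in a cone and whose symbol is real on the characteristic sphere. Translation along a cone is a familiar device in Lipschitz domains; see, for example, Savar\'e \cite{Sa}. It is the reality of the symbol that removes the loss in $\omega$.

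Decay with loss of derivatives has been derived from cut-off resolvent bounds by Burq \cite{Bu}, Christianson \cite{Ch}, and Batty, Borichev and Tomilov \cite{BBT}, among others. For this step we use the Lax--Phillips semigroup \cite{LP}, whose generator is compared with the cut-off resolvent in \cite[\S6]{BP}, together with the theorem of Borichev and Tomilov \cite{BT}. We claim no novelty for that mechanism. Replacing the whole history of $\psi$ by a windowed copy is the DoD idea of \cite{AB}.

For a class of obstacles that includes the cube with a cavity, Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite{CSGS} proved $M(\omega)\lesssim\omega^2$, while $M(\omega)\gtrsim\omega$ along a sequence \cite{CM}. Section~\ref{cavity} closes this gap for square cavities, and uses their estimate away from the trapped set. Fourier analysis on the aperture was used earlier by Bao, Yun and Zhou \cite{BYZ}, who obtained frequency-explicit bounds for waves incident on a two-dimensional rectangular cavity in an infinite ground plane.

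\section{Preliminaries}\label{prelim}

An \emph{obstacle} is a bounded open set $\Omega\subset\R^3$ with Lipschitz boundary $\Gamma$ and connected exterior $\Omega^+=\R^3\setminus\overline\Omega$. The normal $\mathbf n$ points into $\Omega^+$, and the superscripts $\pm$ denote exterior and interior traces. The wave speed is $1$. We write $B_\rho=\{|x|<\rho\}$ and $D_\rho=\Omega^+\cap B_\rho$, and we fix $R$ with $\overline\Omega\subset B_R$. The $L^2(X)$ norm is $\|\cdot\|_X$, and
\[
\|u\|_{1,X}^2=\|\nabla u\|_X^2+\omega^2\|u\|_X^2,\qquad P=-\Delta-\omega^2,
\]
with the tangential gradient when $X=\Gamma$. Unless stated otherwise $\omega\ge1$, and implied constants do not depend on $\omega$.

\subsection{Time-domain single layer potential}
The retarded potential is
\[
(\sS\psi)(x,t)=\int_\Gamma\frac{\psi(y,t-|x-y|)}{4\pi|x-y|}\,dS(y).
\]
For a causal incident field $b$, the Neumann trace $\psi$ of the total field satisfies $\sS\psi=b$ in $\Omega$, and the scattered field is $u=-\sS\psi$. Following \cite{AB}, for $\tau>0$ we set
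\[
T_*=\operatorname{diam}\Gamma,\quad I_{T_0}=(T_0-T_*-2\tau,T_0),\quad E(u,D,t)=\int_D|\nabla u|^2+|\partial_tu|^2\,dx.
\]
For densities, $H^s(I)$ denotes the space of restrictions to $I$ of elements of $H^s(\R;L^2(\Gamma))$.

\begin{defi}
A density $\psi\in L^2_{\rm loc}(\R;L^2(\Gamma))$ that vanishes for large negative $t$ is \emph{unforced after $T$} if $\sS\psi=0$ in $\Omega\times(T,\infty)$.
\end{defi}

The hypotheses of \cite[Thm.~4.1]{AB} make $\psi$ unforced after $T_0-T_*-2\tau$. We shall only need it to be unforced after $T_0-\tau$.

\subsection{Frequency-domain operators and their growth}
Let $\sS_\omega$ be the single layer potential with kernel $G_\omega(x,y)=e^{i\omega|x-y|}/(4\pi|x-y|)$. The combined-field operator is
\[
A_\omega=(\dn^--i\omega\gamma^-)\sS_\omega=\tfrac12I+K_\omega^*-i\omega S_\omega .
\]
(Replacing the coupling parameter $\omega$ by a fixed positive multiple changes only constants below.) The operator $A_\omega$ is invertible on $L^2(\Gamma)$, and its transpose $A_\omega^{\mathsf T}$ is invertible on $L^2(\Gamma)$ and on $H^1(\Gamma)$ \cite[Thm.~2.27]{CGLS}. Since $A_\omega$ differs from the fixed operator $\frac12I+K_0^*$ by a compact operator, $\|A_\omega^{-1}\|\gtrsim1$.

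\begin{defi}[\cite{AB}]
The obstacle satisfies the \emph{$q$-growth condition} if
\[
\|A_\omega^{-1}\|_{L^2(\Gamma)\to L^2(\Gamma)}\lesssim\omega^q\qquad(\omega\ge1).
\]
The low-frequency bound included in \cite{AB} holds for every obstacle.
\end{defi}

Let $\cR_\omega$ be the outgoing inverse of $P$ in $\Omega^+$ with Dirichlet conditions, and let $\cR^0_\omega$ be the free one. We use the following standard facts \cite{DZ,CM}. The operator $\cR_\omega$ equals its transpose. As a map $L^2(D_\rho)\to H^1(D_\rho)$ it is continuous on $\{\Im\omega\ge0\}$. Further,
\begin{equation}\label{free}
\|\cR^0_\omega f\|_{1,B_\rho}\lesssim\|f\|,\qquad f\in L^2(B_\rho),
\end{equation}
and the same bound holds for the Dirichlet resolvent of a convex obstacle. Caccioppoli's inequality states that, for a cutoff $\chi$ such that $\chi u$ has zero trace,
\begin{equation}\label{cacc}
\|\chi\nabla u\|\lesssim\omega\|u\|_{\operatorname{supp}\chi}+\omega^{-1}\|Pu\|_{\operatorname{supp}\chi}.
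\end{equation}

Define
\[
M=M(\omega)=\omega\|\cR_\omega\|_{L^2(D_R)\to L^2(D_R)}.
\]
Testing with a cut-off plane wave gives $M\gtrsim1$. If $\chi\in C_c^\infty(B_R)$ equals $1$ near $\overline\Omega$, then
\[
(1-\chi)\cR_\omega f=\cR^0_\omega\big((1-\chi)f-[P,\chi]\cR_\omega f\big).
\]
Using this identity twice, with a transposition in between, we get for every $\rho\ge R$
\begin{equation}\label{anyR}
\|\cR_\omega f\|_{1,D_\rho}\lesssim M\|f\|,\qquad f\in L^2(D_\rho).
\end{equation}
Thus the choice of $R$ affects $M$ only by bounded factors.

\begin{defi}
A number $\sigma\ge0$ is a \emph{trace exponent} of $\Gamma$ if, for every $\rho$, we have $\|\sS_\omega\mu\|_{B_\rho}\lesssim\omega^{\sigma-1}\|\mu\|_\Gamma$.
\end{defi}

By duality this is a bound on the trace of $\cR^0_\omega f$. Hence $1/2$ is always a trace exponent, by \eqref{free} and the multiplicative trace inequality. Call $\Gamma$ \emph{piecewise smooth} if it lies in a finite union of compact smooth surfaces. Then
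\[
\|u\|_\Gamma\lesssim\omega^{1/4}(\|u\|+\omega^{-1}\|Pu\|)
\]
for $u\in H^2(\R^3)$ supported in a fixed ball \cite{Ta}, so $1/4$ is a trace exponent, as in \cite{HT}. Testing $P\sS_\omega\mu=\mu\delta_\Gamma$ against a cut-off copy of $\sS_\omega\mu$ gives
\begin{equation}\label{SL}
\|\sS_\omega\mu\|_{1,B_\rho}\lesssim(1+|\omega|)^\sigma\|\mu\|_\Gamma,\qquad\omega\in\R.
\end{equation}

\subsection{Rellich estimates}
Let $X=\Omega$ or $X=D_R$, and let $u\in H^1(X)$ with $Pu\in L^2(X)$. Ne\v cas' theorem, in the form of \cite[Lem.~3.5]{Sp}, states that $\gamma u\in H^1(\Gamma)$ if and only if $\dn u\in L^2(\Gamma)$, and that
\begin{align}
\|\dn u\|_\Gamma&\lesssim\|u\|_{1,\Gamma}+\|u\|_{1,X}+\|Pu\|_X,\label{rel1}\\
\|u\|_{1,\Gamma}&\lesssim\|\dn u\|_\Gamma+\omega\|u\|_\Gamma+\|u\|_{1,X}+\|Pu\|_X.\label{rel2}
\end{align}
Suppose now that $v(x,t)$ vanishes on $\Gamma$. Cut $v$ off in time, take the Fourier transform, and apply \eqref{rel1}, using its $\omega=1$ case for $|\omega|\le1$. With $J=(t-1,t+2)$ this gives
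\begin{equation}\label{hidden}
\|\dn v\|_{\Gamma\times(t,t+1)}\lesssim\|\nabla_{x,t}v\|_{D_R\times J}+\|\Box v\|_{D_R\times J}.
\end{equation}

\section{Two-sided bounds for the combined-field operator}\label{freq}

This section identifies the quantity that the $q$-growth condition controls. Let
\[
N=N(\omega)=\|\dn\cR_\omega\|_{L^2(D_R)\to L^2(\Gamma)}.
\]

\begin{theorem}\label{thmA}
For every obstacle and all $\omega\ge1$,
\[
\|A_\omega^{-1}\|_{L^2(\Gamma)\to L^2(\Gamma)}\asymp M(\omega)\asymp1+N(\omega).
\]
\end{theorem}

The proof is given at the end of the section, after three lemmas and a corollary. On $\R^3$ we use the norms $\|v\|_{(s)}=\|(1-\omega^{-2}\Delta)^{s/2}v\|$, for which the trace inequality reads
\begin{equation}\label{trace}
\omega\|\varphi\|_\Gamma+\big\||\nabla\varphi|\big\|_\Gamma\lesssim\omega^{3/2}\|\varphi\|_{(2)}.
\end{equation}

\begin{lemma}[One-sided multiplier estimate]\label{key}
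Let $v\in L^2(\R^3)$ be supported in $B_\rho$. Suppose that $Pv=f+g$, where $f\in H^{-2}(\R^3)$ is supported in $\Gamma$ and $g\in L^2(\R^3)$. Then
\begin{equation}\label{key1}
\omega^2\|v\|^2\lesssim\|g\|^2+\omega^{-1}\|f\|_{(-2)}\big(\|f\|_{(-2)}+\|P(1_\Omega v)\|_{(-2)}\big).
\end{equation}
In particular, if $v$ vanishes in $\Omega$ or in $\Omega^+$, then
\begin{equation}\label{key2}
\omega\|v\|\lesssim\|g\|+\omega^{-1/2}\|f\|_{(-2)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction of the multiplier.} Take $0\le\beta\in C_c^\infty((2,3))$ with $\int\beta(r)r^{-1}dr=1$, and put
\[
\theta(s)=\int\frac{\beta(r)\,dr}{r-s+i0}=-i\int_0^\infty e^{-ist}\Big(\int\beta(r)e^{irt}dr\Big)dt .
\]
Thus $\theta$ is the Fourier transform of a rapidly decreasing function supported in $[0,\infty)$. It is smooth, it is real for $s\le2$, and it satisfies $\theta(0)=1$ and $|\theta(s)|+|\theta'(s)|\lesssim\langle s\rangle^{-1}$.

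Cover $\overline{B_\rho}$ by finitely many open balls $O_j$ such that either $O_j\cap\Gamma=\emptyset$, or $O_j\cap\Omega^+=O_j\cap\mathcal E_j$ for a rotated Lipschitz epigraph $\mathcal E_j$. Choose a basis of unit vectors $e_{j1},e_{j2},e_{j3}$. In the second case choose it so that the convex cone $C_j$ it generates satisfies $\mathcal E_j+C_j\subset\mathcal E_j$. For a constant $L\ge1$ fixed below, define the Fourier multipliers
\[
J_j=m_j\Big(\frac{-i\nabla}{L\omega}\Big),\qquad m_j(\xi)=\prod_{l=1}^3\theta(e_{jl}\cdot\xi)^3 .
\]
Then $J_j$ and $J_j^*$ are convolutions with finite measures supported in $C_j$ and $-C_j$, respectively, and $|m_j|+|\nabla m_j|\lesssim\langle\xi\rangle^{-3}$. Write $J_j=J_j'+iJ_j''$, where $J_j'$ and $J_j''$ have real symbols. The symbol of $J_j''$ vanishes for $|\xi|\le2\omega$, so
\begin{equation}\label{imag}
\|J_j''u\|_{(3)}\le C_L\omega^{-2}\|Pu\|_{(-2)},\qquad u\in L^2(\R^3).
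\end{equation}
If $J$ is one of $J_j,J_j^*,J_j'$, its symbols at $\xi$ and $\eta$ differ by at most $C_L\omega^{-1}\langle\xi-\eta\rangle^4\langle\eta/\omega\rangle^{-3}$. Schur's test then gives, for fixed $a\in C_c^\infty$ and $s\in\R$,
\begin{equation}\label{comm}
\|[a,J]u\|_{(s+3)}\le C_L\omega^{-1}\|u\|_{(s)}.
\end{equation}
Finally, take real $\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j=1$ near $\overline{B_\rho}$, and let
\[
\Lambda_j=\chi_j\,x\cdot\nabla+\tfrac12\operatorname{div}(\chi_jx).
\]
These operators are skew-symmetric, and $\sum_j[P,\Lambda_j]=-2\Delta$ near $\overline{B_\rho}$.

\emph{The commutator.} Since $J_j'$ gains three derivatives, the identity
\[
2\Re\langle Pv,\Lambda_jJ_j'v\rangle=\langle[P,\Lambda_j]J_j'v,v\rangle+\langle[\Lambda_j,J_j']Pv,v\rangle
\]
extends by density to $v\in L^2$. By \eqref{comm}, the last term is at most $C_L\|Pv\|_{(-2)}\|v\|$ in modulus.

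Split $v=v_0+v_1$, where $\widehat v_0$ is the restriction of $\widehat v$ to $\omega/2\le|\xi|\le2\omega$. Then $\omega^2\|v_1\|\lesssim\|Pv\|_{(-2)}$, and
\[
\|[P,\Lambda_j]J_j'v_1\|\le C_L\omega^2\|v_1\|,\qquad\|[P,\Lambda_j](J_j'-1)v_0\|\le CL^{-1}\omega^2\|v\|,
\]
with $C$ independent of $L$. Moreover,
\[
\sum_j\langle[P,\Lambda_j]v_0,v\rangle=2\|\nabla v_0\|^2\ge\tfrac12\omega^2\big(\|v\|^2-\|v_1\|^2\big).
\]
Fixing $L$ large, we obtain
\begin{equation}\label{pos}
\omega^2\|v\|^2\lesssim\sum_j|\langle f,\Lambda_jJ_j'v\rangle|+\big(\omega\|g\|+\|f\|_{(-2)}\big)\|v\|.
\end{equation}

\emph{The boundary terms.} Only the balls that meet $\Gamma$ contribute. Let $v^-=1_\Omega v$ and $v^+=v-v^-$. Then
\begin{equation}\label{split}
J_j'v=J_jv^++J_j^*v^--iJ_j''(v^+-v^-).
\end{equation}
Let $a\in C_c^\infty(O_j)$ equal $1$ near $\operatorname{supp}\chi_j$. The function $\Lambda_jJ_j(av^+)\in H^2$ is compactly supported in $O_j$ and vanishes outside $\mathcal E_j$. Its small vertical translates vanish near $\Gamma$ and converge to it in $H^2$, so its pairing with $f$ is zero. The remainder is
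\[
\Lambda_jJ_j(1-a)v^+=\Lambda_j[a,J_j]v^+,
\]
whose $\|\cdot\|_{(2)}$ norm is $O(\|v\|)$ by \eqref{comm}. The term $J_j^*v^-$ is treated in the same way, using the opposite side of $\Gamma$. Applying \eqref{imag} to the last term of \eqref{split}, we find
\[
|\langle f,\Lambda_jJ_j'v\rangle|\lesssim\|f\|_{(-2)}\big(\|v\|+\omega^{-1}\|Pv-2Pv^-\|_{(-2)}\big).
\]
Inserting this in \eqref{pos} and absorbing $\|v\|$ by Young's inequality proves \eqref{key1}.
\end{proof}

\begin{corr}[Interior impedance problem]\label{imp}
Let $\Omega$ be any bounded Lipschitz open set. Suppose that $u\in H^1(\Omega)$, $Pu=F\in L^2(\Omega)$ and $\dn u-i\omega u=g\in L^2(\Gamma)$. Then
\[
\|u\|_{1,\Omega}+\|u\|_{1,\Gamma}+\|\dn u\|_\Gamma\lesssim\|F\|_\Omega+\|g\|_\Gamma .
\]
\end{corr}

\begin{proof}
Let $\delta=\omega\|u\|_\Gamma+\|\dn u\|_\Gamma$. The imaginary part of Green's identity gives $\delta^2\lesssim\omega\|F\|\|u\|_\Omega+\|g\|^2$. By \eqref{trace}, $P(1_\Omega u)=f+1_\Omega F$ with $f$ supported in $\Gamma$ and $\|f\|_{(-2)}\lesssim\omega^{1/2}\delta$. Lemma~\ref{key} does not use the connectedness of $\Omega^+$, and \eqref{key2} yields $\omega\|u\|_\Omega\lesssim\|F\|+\delta$. Hence $\omega\|u\|_\Omega+\delta\lesssim\|F\|+\|g\|$. The real part of Green's identity bounds $\|\nabla u\|_\Omega$, and \eqref{rel2} bounds $\|u\|_{1,\Gamma}$.
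\end{proof}

The lifting in the next lemma is the one used in \cite{BSW}.

\begin{lemma}\label{lift}
Let $X=\Omega$ or $X=\Omega^+$, and let $h\in H^1(\Gamma)$. There is $w\in H^1(X)$, vanishing outside $B_R$, with $\gamma w=h$ and
\[
\|Pw\|_X+\|\dn w\|_\Gamma\lesssim\|h\|_{1,\Gamma}.
\]
Consequently, if $U\in H^1(\Omega)$ and $PU=0$ in $\Omega$, then
\begin{equation}\label{cauchy}
\|P(1_\Omega U)\|_{(-2)}\lesssim\omega^{3/2}\big(\|\gamma^-U\|_\Gamma+\|U\|_\Omega\big).
\end{equation}
\end{lemma}

\begin{proof}
Solve $Pw=i\omega w$ in $H^1(X)$ with $\gamma w=h$. The imaginary and real parts of Green's identity give $\|w\|_{1,X}^2\lesssim\omega\|h\|_\Gamma\|\dn w\|_\Gamma$. With \eqref{rel1} this yields $\|w\|_{1,X}+\|\dn w\|_\Gamma\lesssim\|h\|_{1,\Gamma}$. Now multiply $w$ by a cutoff equal to $1$ near $\overline\Omega$.

For a test function $\varphi$, let $w$ be the lifting of $\gamma\varphi$ to $\Omega$. Then
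\[
\int_\Omega U\,P\varphi=\int_\Omega U\,Pw-\int_\Gamma U\,\dn(\varphi-w),
\]
and \eqref{cauchy} follows from \eqref{trace}.
\end{proof}

\begin{lemma}\label{far}
Let $Y=\{R+2<|x|<R+5\}$ and $M'=M^{1/2}+M/\omega$. Then
\[
\omega\|\cR_\omega\|_{L^2(D_R)\to L^2(Y)}+\|\dn\cR_\omega\|_{L^2(Y)\to L^2(\Gamma)}\lesssim M'.
\]
\end{lemma}

\begin{proof}
Let $u=\cR_\omega f$, where $f\in L^2(D_R)$ and $\|f\|=1$. Let $\chi\in C_c^\infty(B_{R+1})$ equal $1$ on $B_R$. Then $(1-\chi)u=\cR_\omega^0F$ with $F=-[P,\chi]u$ and $\|F\|\lesssim M$.

On $L^2(B_{R+6})$ the operator $T=(\cR^0_\omega-\cR^0_{-\omega})/2i$ satisfies $0\le T\lesssim\omega^{-1}$. Also $\langle TF,F\rangle=\Im\langle u,f\rangle\le M/\omega$, because both sides of the equality are the flux of $u$ through a large sphere. Hence $\|TF\|^2\lesssim M/\omega^2$.

Take a real $\eta\in C_c^\infty(\{R+1<|x|<R+6\})$ equal to $1$ on $Y$. The quadratic form $\langle\eta\cR^0_\omega F,\eta\cR^0_{-\omega}F\rangle$ has kernel
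\[
\int\eta(x)^2G_\omega(x,y)G_\omega(x,y')\,dx,\qquad y,y'\in B_{R+1}.
\]
The phase $|x-y|+|x-y'|$ has radial derivative bounded below on $\operatorname{supp}\eta$, so this kernel is $O(\omega^{-4})$. Expanding $\|\eta TF\|^2$ therefore gives
\[
\|\eta u\|^2\le4\|TF\|^2+C\omega^{-4}M^2,
\]
which is the first bound. The second follows by transposition, \eqref{cacc} and \eqref{rel1}, the latter applied in a slightly smaller ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{anyR} and \eqref{rel1}, $N\lesssim M$. Let $\psi\in L^2(\Gamma)$, $g=A_\omega\psi$ and $u=\sS_\omega\psi$. Corollary~\ref{imp} gives $\|\dn^-u\|_\Gamma+\|u\|_{1,\Gamma}\lesssim\|g\|$. In $\Omega^+$ we have $u=w-\cR_\omega Pw$, where $w$ is the lifting of $\gamma u$. Hence $\|\dn^+u\|_\Gamma\lesssim M\|g\|$. Since $\psi=\dn^-u-\dn^+u$, we conclude that $\|A_\omega^{-1}\|\lesssim M$.

For the reverse bounds let $\chi\in C_c^\infty(B_{R+4})$ equal $1$ on $B_{R+3}$. If $u=\cR_\omega F$ with $F\in L^2(D_R)$, and $u$ is extended by zero, then
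\[
P(\chi u)=-(\dn u)\delta_\Gamma+F+[P,\chi]u .
\]
By \eqref{key2}, \eqref{trace}, \eqref{cacc} and Lemma~\ref{far},
\begin{equation}\label{MN}
M\lesssim N+M'.
\end{equation}

Next let $h\in H^1(\Gamma)$ and $\mu=(A_\omega^{\mathsf T})^{-1}h$, and put
\[
U(x)=\int_\Gamma\big(\partial_{\mathbf n(y)}-i\omega\big)G_\omega(x,y)\,\mu(y)\,dS(y).
\]
Then $\gamma^+U=h$ and $\gamma^-U=h-\mu$. The distribution $PU$ is $\varphi\mapsto\int_\Gamma\mu(\dn\varphi-i\omega\varphi)$, so $\|PU\|_{(-2)}\lesssim\omega^{3/2}\|\mu\|$. For compactly supported $F\in L^2(\Omega^+)$, Green's identity gives
\begin{equation}\label{dual}
\int_{\Omega^+}UF=\int_\Gamma h\,\dn\cR_\omega F .
\end{equation}
Lemma~\ref{far} thus gives $\|U\|_Y\lesssim M'\|h\|$. Applying \eqref{key1} to $\chi U$ and using \eqref{cauchy}, we obtain
\[
\|U\|_{B_R}^2\lesssim M'^2\|h\|^2+\|\mu\|\big(\|\mu\|+\|h\|+\|U\|_\Omega\big).
\]
Hence $\|U\|_{B_R}\lesssim(M'+\|A_\omega^{-1}\|)\|h\|_\Gamma$. By \eqref{dual} and the density of $H^1(\Gamma)$ in $L^2(\Gamma)$,
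\begin{equation}\label{NA}
N\lesssim\|A_\omega^{-1}\|+M'.
\end{equation}

For each $\eps>0$ we have $M'\le\eps M+C_\eps$, because $M$ is bounded on bounded sets of frequencies. Therefore \eqref{MN} and \eqref{NA} give $M\lesssim1+N$ and $M\lesssim1+\|A_\omega^{-1}\|\lesssim\|A_\omega^{-1}\|$.
\end{proof}

\section{Sharp decay of boundary densities and local energies}\label{time}

This section contains the two decay theorems. Their proofs follow two lemmas.

Let $\cH$ be the completion of $C_c^\infty(\Omega^+)^2$ in the norm $\|z\|^2=\|\nabla z_0\|^2+\|z_1\|^2$. Let $U(t)=e^{tG}$ be the unitary Dirichlet wave group on $\cH$, and let $\cH^s$ be the domain of $(1-G)^s$, with norm $\|z\|_s=\|(1-G)^sz\|$.

\begin{theorem}\label{thmB}
Let $\Omega$ be an obstacle with trace exponent $\sigma$. Let $\tau>0$, and let $p\ge0$ be an integer.

{\rm(a)} Suppose that the $q$-growth condition holds for a real $q>0$. If $\psi$ is unforced after $T_0-\tau$, then for $t\ge T_0$
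\begin{align}
\|\psi\|_{H^p((t,t+1))}&\le C(1+t-T_0)^{-n}\|\psi\|_{H^{p+nq+\sigma}(I_{T_0})}&&(n\ge0),\label{window}\\
\|\psi\|_{H^p((t,\infty))}&\le C(1+t-T_0)^{1/2-n}\|\psi\|_{H^{p+nq+\sigma}(I_{T_0})}&&(n>\tfrac12).\label{tail}
\end{align}
For $t\ge T_0+2R$ the field $u=-\sS\psi$ satisfies
\begin{equation}\label{energy}
E(u,D_R,t)^{1/2}\le C(1+t-T_0)^{-n}\|\psi\|_{H^{nq+\sigma}(I_{T_0})}\qquad(n\ge0).
\end{equation}
Here $n$ is real and $C$ does not depend on $\psi$, $T_0$ or $t$. For $n=0$ no growth condition is needed. If the $0$-growth condition holds, the three estimates hold with $q=0$ and with time factor $e^{-\alpha(t-T_0)}$, for some $\alpha>0$.

{\rm(b)} Conversely, let $n>1/2$ and $s\ge0$. Suppose that \eqref{intro} holds, with one constant $C$, for all $T_0$ and all smooth causal incident fields that vanish on $\overline\Omega$ for $t\ge T_0-T_*-2\tau$. Then the $(s/n)$-growth condition holds.
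\end{theorem}

\begin{theorem}\label{thmC}
Let $q,s>0$. An obstacle satisfies the $q$-growth condition if and only if, for each $\rho\ge R$, the Dirichlet waves $v$ with data $z\in\cH^s$ supported in $B_\rho$ obey
\begin{equation}\label{LED}
E(v,D_\rho,t)\le C_\rho(1+t)^{-2s/q}\|z\|_s^2,\qquad t\ge0.
\end{equation}
Likewise, $0$-growth is equivalent to $E(v,D_\rho,t)\le C_\rho e^{-\alpha_\rho t}\|z\|^2$ with $\alpha_\rho>0$.
\end{theorem}

We use the following abstract results. Let $Z(t)=e^{t\sB}$ be a bounded semigroup on a Hilbert space, and suppose that $\sB$ has no spectrum on $i\R$. For $q,s>0$,
\begin{equation}\label{BT}
\|(i\omega+\sB)^{-1}\|=O(|\omega|^q)\quad\Longleftrightarrow\quad\|Z(t)(1-\sB)^{-s}\|=O(t^{-s/q});
\end{equation}
see \cite[Thm.~2.4]{BT} and \cite[Prop.~3.1]{BEPS}. The resolvent is bounded on $i\R$ if and only if $\|Z(t)\|$ decays exponentially \cite{Pr}.

Extend elements of $\cH$ by zero, and let $U_0(t)$ be the free wave group. Define the closed subspaces
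\begin{align*}
\cO&=\{z\in\cH:U_0(t)z=0\text{ in }B_{t-R}\text{ for all }t>R\},\\
\mathcal D&=\{z\in\cH:U_0(t)z=0\text{ in }B_{t+R}\text{ for all }t\ge0\}\subset\cO.
\end{align*}
By Huygens' principle, $\cO$ contains all data supported in $B_R$. A Dirichlet wave solves the free equation with a source supported on $\Gamma$, so Duhamel's formula and Huygens' principle give $U(t)\cO\subset\cO$ for $t\ge0$. On $\mathcal D$ we have $U(t)=U_0(t)$ for $t\ge0$, so $\mathcal D$ is also invariant.

Hence $Z(t)[z]=[U(t)z]$ defines a strongly continuous contraction semigroup $e^{t\sB}$ on the Hilbert space $\cO/\mathcal D$. This is the Lax--Phillips semigroup. Elements of $\mathcal D$ vanish in $B_R$, so the wave $v$ with data $z\in\cO$ satisfies
\begin{equation}\label{EZ}
E(v,D_R,t)^{1/2}\le\|Z(t)[z]\|.
\end{equation}

\begin{lemma}\label{LP}
The generator $\sB$ has no spectrum on $i\R$, and $\|(i\omega+\sB)^{-1}\|\asymp M(|\omega|)$ for $|\omega|\ge1$. If the $q$-growth condition holds with $q>0$, then for $s\ge0$
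\begin{equation}\label{Zdecay}
\|Z(t)[z]\|\lesssim(1+t)^{-s/q}\|z\|_s,\qquad z\in\cO\cap\cH^s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_R)$ equal $1$ near $\overline\Omega$, and let $\chi_1\in C_c^\infty(B_{4R})$ equal $1$ on $B_{3R}$. Set
\[
\cK=U(2R)-(1-\chi)U_0(2R)(1-\chi).
\]
This operator is bounded on each $\cH^s$, by interior elliptic regularity for integer $s$ and then by interpolation. Finite speed of propagation gives $\cK=\chi_1\cK=\cK\chi_1$.

If $z\in\cO$, then $(1-\chi)z\in\cO$, and so $U_0(2R)(1-\chi)z\in\mathcal D$. Thus $\cK z\in\cO$ and $[\cK z]=Z(2R)[z]$. It follows that
\begin{equation}\label{renew}
Z(t+4R)[z]=[\cK\chi_1U(t)\chi_1\cK z],\qquad t\ge0.
\end{equation}
Taking Laplace transforms, we get for $\Re\lambda>0$
\[
\|(\lambda-\sB)^{-1}\|\le4R+C\|\chi_1(\lambda-G)^{-1}\chi_1\|.
\]
For $\lambda=-i\omega$ we have $(\lambda-G)^{-1}z=(u,\lambda u-z_0)$ with $u=\cR_\omega(z_1+\lambda z_0)$. The right-hand side above therefore stays bounded as $\lambda$ approaches any point of $i\R$, and so no such point lies in the spectrum.

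Let $\omega\ge1$, and let $z$ and $f$ be supported in $B_{5R}$. The identity
\[
\omega^2\int f\,\cR_\omega z_0=\int\nabla z_0\cdot\nabla\cR_\omega f-\int z_0f
\]
and \eqref{anyR} give $\omega\|u\|_{D_{5R}}\lesssim M\|z\|$. With \eqref{cacc} this proves $\|(i\omega+\sB)^{-1}\|\lesssim M$. Conversely, for $f\in L^2(D_R)$ the restriction of $(-i\omega-\sB)^{-1}[(0,f)]$ to $D_R$ is $(\cR_\omega f,-i\omega\cR_\omega f)$, which gives the lower bound. Negative frequencies follow by conjugation.

Negative powers of $1-G$ are integrals of $U(t)$ over $t\ge0$. They therefore preserve $\cO$ and induce the same powers of $1-\sB$. Also $G$ maps $\cO\cap\cH^1$ into $\cO$. For $z\in\cO\cap\cH^s$ it follows that $(1-G)^sz\in\cO$ and $[z]=(1-\sB)^{-s}[(1-G)^sz]$. Now \eqref{Zdecay} follows from Theorem~\ref{thmA} and \eqref{BT}.
\end{proof}

\begin{lemma}[Cauchy data from a DoD interval]\label{dod}
Let $s\ge0$, and let $\psi$ be unforced after $-\tau$, with $\psi\in H^{s+\sigma}(I_0)$. There is $z\in\cO\cap\cH^s$ with
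\[
\|z\|_s\lesssim\|\psi\|_{H^{s+\sigma}(I_0)},
\]
whose Dirichlet wave has Neumann trace $\psi$ for $t>0$ and equals $-\sS\psi$ in $D_R$ for $t\ge2R$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth in time. The general case follows by convolution with a mollifier supported in $t<0$, since $z$ will be bounded linearly in terms of the windowed density $\psi_*$ below.

Choose smooth functions $w_\pm(t)$ as follows: $w_+=0$ for $t\le-T_*-3\tau/2$ and $w_+=1$ for $t\ge-T_*-\tau$, while $w_-=1$ for $t\le-\tau/2$ and $w_-=0$ for $t\ge-\tau/4$. Put
\[
\psi_*=w_+w_-\psi,\qquad v=-\sS(w_+\psi),\qquad z=(v,\partial_tv)|_{t=0}.
\]
For $x\in\Omega$ and $t>-\tau$ all retarded times exceed $-T_*-\tau$, so $v=-\sS\psi=0$ there. Hence for $t>-\tau$ the function $v$ is a finite-energy Dirichlet wave, and the jump relation shows that its Neumann trace is $\psi$. Huygens' principle gives $z\in\cO$, and also $v=-\sS\psi$ in $D_R$ for $t\ge2R$.

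For $-\tau<t<-\tau/2$ we have $v=-\sS\psi_*$, and this function is supported in a fixed ball $B_\rho$. Fix a nonzero $\varphi\in C_c^\infty((-\tau,-\tau/2))$. The spectral theorem, Plancherel's theorem and \eqref{SL} give
\[
\|z\|_s\asymp\|\varphi(t)U(t)z\|_{H^s(\R;\cH)}\lesssim\|\nabla_{x,t}\sS\psi_*\|_{H^s(\R;L^2(B_\rho))}\lesssim\|\psi_*\|_{H^{s+\sigma}(\R)}.
\]
Since $w_+w_-\in C_c^\infty(I_0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) Translate $T_0$ to $0$, and take $z$ from Lemma~\ref{dod} with $s=p+nq$. Apply \eqref{Zdecay}, \eqref{EZ} and \eqref{hidden} to the data $G^jz$, $0\le j\le p$, using conservation of energy when $t\le1$. This proves \eqref{window}, and summing squares over unit intervals proves \eqref{tail}. Estimate \eqref{energy} follows from \eqref{Zdecay} and \eqref{EZ} with $s=nq$. For $n=0$ only the contractivity of $Z(t)$ is used. For $q=0$ the resolvent of $\sB$ is bounded on $i\R$, so $\|Z(t)\|$ decays exponentially.

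(b) By Theorem~\ref{thmA} it suffices to show that $M(\omega)\lesssim\omega^{s/n}$, and we may assume that $M=M(\omega)$ is large. The same theorem then provides $f\in C_c^\infty(D_R)$ with $\|\dn\cR_\omega f\|=1$ and $\|f\|\lesssim1/M$. Choose $0<\eps<1/M$ so small that, with $\kappa=\omega+i\eps$, the function $h=\dn\cR_\kappa f$ has $\frac12\le\|h\|_\Gamma\le2$. Then choose $T$ with $e^{-\eps T}\le\eps$. Let $w\in C_c^\infty((-T-1,1))$ equal $1$ on $[-T,0]$, with derivative bounds independent of $T$.

Let $b$ be the retarded free solution of $\Box b=w(t)e^{-i\kappa t}f$. It is smooth and solves the homogeneous equation near $\overline\Omega$. It vanishes on $\overline\Omega$ outside the time interval $(-T-1,1+2R)$. Up to a time translation it is thus an admissible incident field, with $T_0=1+2R+T_*+2\tau$.

If $v$ is the total field, then $r=v-e^{-i\kappa t}\cR_\kappa f$ vanishes on $\Gamma$ and solves $\Box r=(w-1)e^{-i\kappa t}f$. Its energy tends to zero as $t\to-\infty$. The energy inequality and \eqref{hidden}, applied to $\partial_t^jr$, give
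\[
\|\partial_t^j(\psi-e^{-i\kappa t}h)\|_{\Gamma\times(t,t+1)}\le C_j\,\omega^j\,\frac{1+t}{M},\qquad0\le t\le M.
\]
By interpolation, $\|\psi\|_{H^{p+s}(I_{T_0})}\lesssim\omega^{p+s}$. For $t=\delta M$, with $\delta>0$ small and fixed, we also get $\|\partial_t^p\psi\|_{\Gamma\times(t,2t)}\gtrsim\omega^pM^{1/2}$. Now \eqref{intro} gives
\[
\omega^pM^{1/2}\lesssim M^{1/2-n}\omega^{p+s},
\]
that is, $M\lesssim\omega^{s/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Under $q$-growth, \eqref{LED} follows from \eqref{EZ} and \eqref{Zdecay} with $R$ replaced by $\rho$. Conversely, assume \eqref{LED} with $\rho=4R$. For $z\in\cO$ apply it to the datum $\cK(1-G)^{-s}z$. By \eqref{renew} and Poincar\'e's inequality, $\|Z(t)(1-\sB)^{-s}\|=O(t^{-s/q})$. Then \eqref{BT}, Lemma~\ref{LP} and Theorem~\ref{thmA} give $q$-growth. The exponential case is proved in the same way.
\end{proof}

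\begin{rem}\label{offset}
For piecewise smooth obstacles, $\sigma=1/4$ cannot be lowered in \eqref{window} with $n=p=0$. Let $d=\tau+10$ and
\[
\Omega=\big((-1,1)^2\times(-2,0)\big)\cup\big((d,d+1)\times(-3d,3d)^2\big).
\]
On the top face of the first box put $\phi=\beta(y_1,y_2,t)e^{i\omega(y_1-t)}$, where $0\le\beta\in C_c^\infty(B_1)$ and $\beta(0)>0$. At $t=6$ the field $-\sS\phi$ vanishes near $\overline\Omega$. Continuing it as a Dirichlet wave produces a density $\psi$ that is unforced after $6$ and equals $\phi$ for $t<d-2$. With $T_0=6+\tau$ we thus have $\|\psi\|_{H^\sigma(I_{T_0})}\lesssim\omega^\sigma$.

Near $(x,t)=((d,0,0),d)$ the method of images gives $\psi=2\partial_1\sS\phi$. Apply stationary phase in $y_2$. The critical value of $y_1+|x-y|$ is $d+O(x_3^2)$, uniformly in $y_1$. Hence $|\psi|\gtrsim\omega^{1/2}$ for $|x_2|,|t-d|\le\delta$ and $|x_3|\le\delta\omega^{-1/2}$, with $\delta$ small. The $L^2$ norm of $\psi$ on this set is $\gtrsim\omega^{1/4}$.

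This example uses our weaker hypothesis on the illumination. It does not decide the best offset for $n>1/2$, nor for general Lipschitz boundaries.
\end{rem}

\section{The growth exponent of a box with a cavity}\label{cavity}

This section treats the obstacles
\begin{equation}\label{box}
\Omega=\big((-a,a)^2\times(-H,0)\big)\setminus\big([-a',a']^2\times[-\ell,0]\big),
\end{equation}
where $a>\sqrt2\,a'>0$ and $0<\ell<H$. The cavity may be arbitrarily deep. Up to translation, the example of \cite{AB} has $a=\ell=1$, $a'=1/2$ and $H=2$.

\begin{theorem}\label{thmD}
For the obstacle \eqref{box},
\[
0<\limsup_{\omega\to\infty}\omega^{-3/2}\|A_\omega^{-1}\|<\infty .
\]
Hence \eqref{intro} holds with $s=\frac32n+\frac14$ and fails for $s<\frac32n$. The local energy bound \eqref{LED} holds with the factor $(1+t)^{-4s/3}$, and with no faster power.
\end{theorem}

After scaling and translating, the cavity is $V=Q\times(-\ell,0)$ with $Q=(0,\pi)^2$. We may assume $\omega\ge10$. For $j\in\mathbb N^2$ let $\phi_j=\frac2\pi\sin(j_1x_1)\sin(j_2x_2)1_Q$, and let $\Pi$ be the orthogonal projection onto the span of the $\phi_j$ with $|j|\le\omega+1$. Hats denote the unitary Fourier transform in $(x_1,x_2)$, and
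\[
\zeta(\xi)=\big|\omega^2-|\xi|^2\big|^{1/2},\qquad\varrho=(\omega+\zeta^2)^{1/2},\qquad\|g\|_*^2=\int_{\R^2}\varrho\,|\widehat g|^2d\xi .
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{aperture}
{\rm(a)} For finite sums, $\|\sum c_j\phi_j\|_*^2\lesssim\sum\varrho(j)|c_j|^2$.

{\rm(b)} For each $\eps>0$ there is $C_\eps$, independent of $\omega$, such that every $g\in H^{1/2}(\R^2)$ supported in $\overline Q$ satisfies
\[
\|\Pi g\|_*^2+\int_{|\xi|<\omega+1}\varrho|\widehat g|^2\le\eps\|g\|_*^2+C_\eps\int_{|\xi|<\omega}\zeta|\widehat g|^2 .
\]
\end{lemma}

\begin{lemma}\label{flange}
Let $\Omega_\infty=(Q\times(-\ell,0])\cup\{x_3>0\}$. Let $w\in H_0^1(\Omega_\infty)$ be supported in a fixed ball, with $F=Pw\in L^2(\Omega_\infty)$, and let $g=w|_{x_3=0}$. Then
\[
\|g\|_Q\lesssim\omega^{-3/4}\|F\|,\qquad\|w\|\lesssim\omega^{-1/4}\|F\|+\|F\|_V .
\]
\end{lemma}

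\begin{proof}
Normalize $\|F\|=\omega^{1/2}$. Let $F_+=1_{x_3>0}F$, and let $\nu\in H^{-1/2}(\R^2)$ be the trace of $\partial_3w$ from above. For functions supported in a fixed ball, the $L^2$ norm of the Fourier transform on any circle (in $\R^2$) or sphere (in $\R^3$) is bounded by a constant times the $L^2$ norm of the function. Since $\zeta\varrho\ge\omega\,\big||\xi|-\omega\big|^{1/2}$, the bound on circles and Plancherel's theorem give
\begin{equation}\label{Fint}
\int_{\R^2}\frac{\|\widehat F_+(\xi,\cdot)\|^2}{\zeta\varrho}\,d\xi\lesssim1 .
\end{equation}

\emph{The half-space.} For $|\xi|<\omega$, integration by parts in $x_3$ yields
\[
\widehat\nu\pm i\zeta\widehat g=\int_0^\infty e^{\mp i\zeta x_3}\widehat F_+\,dx_3 .
\]
Up to a constant, these are the values of the full Fourier transform of $F_+$ on the sphere of radius $\omega$, whose area element is $\omega\zeta^{-1}d\xi$. For $|\xi|>\omega$ we have instead $\widehat\nu+\zeta\widehat g=\int_0^\infty e^{-\zeta x_3}\widehat F_+\,dx_3$, to which \eqref{Fint} applies. Thus
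\begin{equation}\label{half}
\int_{|\xi|<\omega}\big(\zeta|\widehat g|^2+\zeta^{-1}|\widehat\nu|^2\big)+\int_{|\xi|>\omega}\varrho^{-1}|\widehat\nu+\zeta\widehat g|^2\lesssim1 .
\end{equation}
In particular,
\begin{equation}\label{half2}
\int\varrho^{-1}|\widehat\nu|^2\lesssim1+\|g\|_*^2,\qquad\int_{|\xi|>\omega}\zeta|\widehat g|^2\le-\Re\langle\nu,g\rangle+C\|g\|_* .
\end{equation}

\emph{The cavity.} In $V$ put $w^\sharp=(1-\Pi)w$. Green's identity gives
\[
\Re\langle\nu,g-\Pi g\rangle=\|\nabla w^\sharp\|_V^2-\omega^2\|w^\sharp\|_V^2-\Re\langle F,w^\sharp\rangle_V\ge\omega\|w^\sharp\|_V^2-1 .
\]
Together with \eqref{half2}, this yields
\[
\int_{|\xi|>\omega}\zeta|\widehat g|^2+\omega\|w^\sharp\|_V^2\lesssim(1+\|g\|_*)(1+\|\Pi g\|_*).
\]
For $|\xi|\ge\omega+1$ we have $\varrho\le\sqrt2\,\zeta$. Lemma~\ref{aperture}(b), with $\eps$ small, and \eqref{half} therefore give $\|g\|_*\lesssim1$ and $\|w^\sharp\|_V\lesssim1$. Since $\varrho\ge\omega^{1/2}$, the first claim follows. By \eqref{half2} and the dual form of Lemma~\ref{aperture}(a),
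\begin{equation}\label{nu}
\int\varrho^{-1}|\widehat\nu|^2+\sum_j\varrho(j)^{-1}|\langle\nu,\phi_j\rangle|^2\lesssim1 .
\end{equation}

\emph{The remaining modes.} Suppose that $-y''-\lambda y=h$ on a fixed interval $(0,l)$, with $\lambda\in\R$ and $y(l)=0$. Then
\[
\|y\|^2\lesssim|y(0)|^2+(1+|\lambda|)^{-1}\big(|y'(0)|^2+\|h\|^2\big).
\]
This follows by solving the initial value problem if $\lambda\ge-1$, and the boundary value problem otherwise. Apply it to $\widehat w(\xi,\cdot)$ in $x_3>0$ and to each mode of $\Pi w$ in $V$; in both cases $|\lambda|=\zeta^2$. Since $\varrho\le\omega^{1/2}(1+\zeta)$, we have
\[
(1+\zeta^2)^{-1}\lesssim\omega^{1/2}\varrho^{-1}(1+\zeta)^{-1}.
\]
Now \eqref{Fint} and \eqref{nu} give $\|w\|^2\lesssim\omega^{1/2}+\|F\|_V^2$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC}, it suffices to estimate $M$. Let $r$ be the distance from the center of the aperture. Fix radii $\sqrt2\,a'<r_0<r_1<r_2<r_3<r_4<a$, and let $W=\{x_3>0,\ r_1<r<r_4\}$. We take $R$ so large that $W\subset D_R$.

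We use the following part of \cite[Lem.~1.7 and Thm.~1.10]{CSGS}. Suppose that $x_3\mathbf n_3\ge0$ on $\Gamma$, and that $x\cdot\mathbf n\ge0$ on $\Gamma\setminus B_{R_0}$. Then the resolvent, cut off on both sides to a bounded set at positive distance from $B_{R_0}$, has norm $O(\omega^{-1})$. With the origin at the center of the cavity floor, these hypotheses hold for $R_0^2=\ell^2+r_0^2$. Hence
\begin{equation}\label{away}
\|\cR_\omega\|_{L^2(W)\to L^2(W)}\lesssim\omega^{-1}.
\end{equation}
Let $\chi$ be a smooth function on $\overline{\Omega^+}$ that equals $1$ on $V\cup\{x_3\ge0,\ r\le r_2\}$ and vanishes outside $\overline V\cup\{x_3\ge0,\ r\le r_3\}$.

\emph{Upper bound.} Let $u=\cR_\omega f$ with $f\in L^2(D_R)$. Lemma~\ref{flange} applies to $\chi u$. The function $(1-\chi)u$ is an outgoing Dirichlet solution outside the full box, which is convex, so \eqref{free} applies to it. Bounding $[P,\chi]u$ by \eqref{cacc}, we find
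\begin{equation}\label{glue}
\|u\|_{D_R}\lesssim\|f\|_V+\omega^{-1/4}\|f\|+\omega^{3/4}\|u\|_W .
\end{equation}
If $f$ is supported in $W$, then \eqref{away} and \eqref{glue} give $\|u\|_{D_R}\lesssim\omega^{-1/4}\|f\|$. By transposition, $\|u\|_W\lesssim\omega^{-1/4}\|f\|$ for all $f\in L^2(D_R)$. Using \eqref{glue} again, we get $M\lesssim\omega^{3/2}$.

\emph{Lower bound.} Let
\[
f=(2/\ell)^{1/2}\phi_{(m,1)}\sin(\pi x_3/\ell)\,1_V,\qquad\omega_m^2=m^2+1+\pi^2/\ell^2 .
\]
For $\omega>0$ put $u=(\cR_\omega-\cR_{-\omega})f/2i$ and $\Theta(\omega)=\langle u,f\rangle\ge0$. Then $Pu=0$, and Stone's formula gives
\begin{equation}\label{stone}
\int_0^\infty\Theta(\omega)\,d(\omega^2)=\pi .
\end{equation}
Let $g$ be the trace of $u$ on the aperture. Green's identity in $V$ gives $|\omega^2-\omega_m^2|\,\Theta\lesssim\|g\|_Q$, uniformly in $m$. For $\omega\le10$ and large $m$ this shows that $\Theta\lesssim\omega_m^{-2}$.

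For $\omega\ge10$, apply the Cauchy--Schwarz inequality to the nonnegative form $(\cR_\omega-\cR_{-\omega})/2i$. With \eqref{away} it gives $\|u\|_W^2\lesssim\Theta/\omega$. Lemma~\ref{flange}, applied to $\chi u$, then yields $\|g\|_Q\lesssim\omega^{-1/4}\Theta^{1/2}$. Therefore
\[
\Theta(\omega)\lesssim\omega^{-1/2}(\omega^2-\omega_m^2)^{-2}.
\]
The set $|\omega^2-\omega_m^2|>K\omega_m^{-1/2}$ thus contributes $O(1/K)+o(1)$ to \eqref{stone} as $m\to\infty$. Fix $K$ large. The complementary interval then carries at least half of the integral, so it contains a point where $\Theta\gtrsim\omega^{1/2}$. At that point $M\ge\omega\Theta\gtrsim\omega^{3/2}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{aperture}}\label{app}

Since $\max(1,|\eta|)\le\varrho(\eta)^2$, we have
\begin{equation}\label{temp}
\varrho(\xi)\le(1+|\xi-\eta|)\,\varrho(\eta).
\end{equation}

(a) We first show that $\|1_{x_1>0}\Phi\|_*\lesssim\|\Phi\|_*$ whenever $\Phi$ is odd in $x_1$. In the variable $E=\xi_1^2$, the Fourier transform of $\operatorname{sgn}(x_1)\Phi$ is a constant multiple of the Hilbert transform
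\[
\mathrm{p.v.}\int_0^\infty\frac{\widehat\Phi(\sqrt{E'},\xi_2)}{E'-E}\,dE' .
\]
For fixed $\xi_2$, the norm $\|\cdot\|_*$ corresponds to the weight
\[
|E|^{-1/2}\big(\omega+|E+\xi_2^2-\omega^2|\big)^{1/2}.
\]
This is the quotient of the two Muckenhoupt $A_1$ weights $|E|^{-1/2}$ and $(\omega+|E+\xi_2^2-\omega^2|)^{-1/2}$. Their constants are absolute, by translation and dilation invariance. The weight is therefore uniformly in $A_2$, and the Hilbert transform is uniformly bounded on the weighted $L^2$ space \cite{HMW}. This proves the claim, and the same holds in $x_2$.

Choose $\eta_0\in C_c^\infty((-\pi,\pi))$ even about $0$ and $\eta_1\in C_c^\infty((0,2\pi))$ even about $\pi$, with $\eta_0+\eta_1=1$ on $[0,\pi]$. Then
\[
1_{(0,\pi)}=1_{x>0}\,\eta_0+1_{x<\pi}\,\eta_1 .
\]
Let $\widetilde\phi$ be the sine polynomial on $\R^2$ that agrees with $\sum c_j\phi_j$ on $Q$. The function $\sum c_j\phi_j$ is a sum of four terms, one for each corner of $Q$. Each is the restriction to a quadrant of a function $\Phi=\eta_k(x_1)\eta_l(x_2)\widetilde\phi$ that is odd in both variables about that corner. Apply the claim in each variable in turn; it remains to bound $\|\Phi\|_*$.

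The transform $\widehat\Phi$ is a sum of translates of one Schwartz function to the points $(\pm j_1,\pm j_2)$, with coefficients $O(|c_j|)$. The Cauchy--Schwarz inequality and \eqref{temp} give $\|\Phi\|_*^2\lesssim\sum\varrho(j)|c_j|^2$.

(b) For $g$ supported in $\overline Q$, $j\in\mathbb Z^2$, and a unit disc $\Delta_j$ centered within distance $4$ of $j$, we claim that
\begin{equation}\label{local}
\sup_{|\xi-j|\le1}|\widehat g(\xi)|^2\le\eps\int\langle\xi-j\rangle^{-4}|\widehat g|^2+C_\eps\int_{\Delta_j}|\widehat g|^2 .
\end{equation}
Modulating $g$ reduces this to $j=0$. If it failed for some $\eps$, there would be a sequence $g_k$, bounded in $H^{-2}$ and supported in $\overline Q$, for which the left-hand side equals $1$ and the last integral tends to zero. Along a subsequence the discs converge, and $\widehat g_k$ converges locally uniformly to a real-analytic function. The limit is nonzero and vanishes on a disc, which is impossible.

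For each $j\in\mathbb Z^2$ with $|j|\le\omega+2$, choose $\Delta_j$ inside $\{|\xi|\le\omega-1\}$, where $\varrho\le\sqrt2\,\zeta$. Multiply \eqref{local} by $\varrho(j)$ and sum. By \eqref{temp} and the bounded overlap of the discs,
\[
\sum_{|j|\le\omega+2}\varrho(j)\sup_{|\xi-j|\le1}|\widehat g(\xi)|^2\lesssim\eps\|g\|_*^2+C_\eps\int_{|\xi|<\omega}\zeta|\widehat g|^2 .
\]
The left-hand side controls $\int_{|\xi|<\omega+1}\varrho|\widehat g|^2$. By part (a) it also controls $\|\Pi g\|_*^2$, because $\langle g,\phi_j\rangle$ is a fixed linear combination of the four values $\widehat g(\pm j_1,\pm j_2)$. \qed

\end{document}
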